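\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\CX}{\mathcal X}
\newcommand{\CP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\indi}{\mathbf 1}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[MDP for minimal spanning trees]{Moderate deviations for Euclidean minimal spanning trees and stabilizing functionals}
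\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove moderate deviation principles for the minimal spanning tree on $n$ independent random points in a cube of volume $n$ in $\rr^d$, $d\ge2$. For the sum of the $a$-th powers of the edge lengths, the principle holds at every scale between $\sqrt n$ and $n$ when $0<a\le d$. When $a>d$, it holds exactly at the scales $o(n^{a/(2a-d)})$. These results follow from a principle for Hilbert space-valued functionals whose add-one cost stabilizes and is controlled by the size of the adjacent voids. No rate of stabilization is assumed, so the number of components of a critical random geometric graph is covered as well. The rate function is quadratic and is finite exactly on the range of the square root of the limiting covariance. The proofs average a random covariance over independent spatial blocks under an exponential change of measure, and then apply a Galerkin approximation.
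\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the power-weighted length of the Euclidean minimal spanning tree (MST),
\begin{equation}\label{Ma}
M_a(\CX_n)=\sum_{e\in\operatorname{MST}(\CX_n)}|e|^a,\qquad a>0.
\end{equation}
Here $d\ge2$, $f$ is a probability density on $[0,1]^d$ that is bounded away from $0$ and $\infty$, and $\CX_n$ is a sample of $n$ independent points with density $f$, dilated by the factor $n^{1/d}$. The classical case is $a=1$ and $f\equiv1$.

Laws of large numbers for \eqref{Ma} are due to Steele \cite{Ste88} and to Aldous and Steele \cite{AS92}. The central limit theorem (CLT) was proved by Alexander \cite{Ale96} in the plane and by Kesten and Lee \cite{KL96} in every dimension. Penrose and Yukich \cite{PY01} turned the latter argument into a CLT for functionals $F$ whose \emph{add-one cost}
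\[
D_xF(\chi)=F(\chi\cup\{x\})-F(\chi)
\]
stabilizes, that is, depends only on the points within an almost surely finite distance of $x$. Large deviation principles (LDPs) for Euclidean functionals were obtained by Sepp\"al\"ainen and Yukich \cite{SY01}.

Our aim is the regime in between. For $F$ with values in a separable Hilbert space $H$, put
\begin{equation}\label{eta}
\eta_n=\frac{F(\CX_n)-\EE F(\CX_n)}{\sqrt n\,h_n},
\end{equation}
where the deviation scale satisfies
\begin{equation}\label{scale}
h_n\to\infty,\qquad h_n/\sqrt n\to0 .
\end{equation}
An LDP for $\eta_n$ with speed $h_n^2$ is called a moderate deviation principle (MDP).

Baryshnikov, Eichelsbacher, Schreiber and Yukich \cite{BESY08} proved MDPs for several models with bounded, exponentially stabilizing scores; see \cite{ES10} for a process-level version. Eichelsbacher, Rai\v c and Schreiber \cite{ERS15} treated a general class of unbounded scores by cumulants, for $h_n$ up to a small power of $n$. These works use Poisson input and strong tail bounds on the radius of stabilization. Such bounds are not available for the MST, whose radius of stabilization is governed by critical percolation. Indeed, the error bound in the CLT obtained by Chatterjee and Sen \cite{CS17} is only logarithmic for $d\ge3$. To our knowledge, the MDP for the Euclidean MST has remained open at every prescribed scale.

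We prove two theorems.
\begin{itemize}
\item[(i)] Theorem~\ref{thm:main} gives the MDP in $H$, at all scales \eqref{scale}, for binomial and Poisson input. It requires stabilization with no rate, together with a growth bound on the add-one cost.
\item[(ii)] Theorem~\ref{thm:mst} settles the problem for \eqref{Ma}. The MDP with the Gaussian rate function holds at all scales if $a\le d$. If $a>d$, it holds if and only if $h_n=o(n^{d/(4a-2d)})$.
\end{itemize}

The Galerkin step comes from the work of Qian and Yin \cite{QY26} on evolution equations in a fast Markov environment. They use regeneration blocks to show that a random covariance can be replaced by its average at the moderate deviation speed. This gives the MDP for finite-dimensional projections, and a dimension-free Galerkin estimate lifts it to $H$; see \cite[Corollary~2.8 and Lemmas~3.21--3.23]{QY26}. We use the same lifting, and we write the rate function in their form,
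\begin{equation}\label{rate}
L_C(v)=\sup_{u\in H}\Big\{\qv{v,u}-\frac12\qv{Cu,u}\Big\}
=\begin{cases}\frac12\big|[C^{1/2}]^\dagger v\big|^2,&v\in\Ran(C^{1/2}),\\ +\infty,&\text{otherwise}.\end{cases}
\end{equation}
Here $\dagger$ is the Moore--Penrose inverse. The second equality is \cite[Lemma~2.5]{QY26}, and it holds for every bounded nonnegative self-adjoint $C$.

Our proof for the projections also averages a random covariance over blocks. Disjoint cubes are analogous to regeneration cycles, and the integrand in Chatterjee's covariance formula \cite{Cha08} is analogous to the predictable quadratic variation. The blocks are applied only to the covariance and never to $F$ itself, which is why no rate is needed. An error $o(1)$ per point is harmless in the covariance, whereas a pathwise approximation of $F$ would have to be accurate to $o(h_n/\sqrt n)$ per point. The remaining difficulty is that add-one costs are large next to voids. We control them by an entropy bound that closes on the derivative of the Laplace transform.

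Three further ideas are borrowed. Chatterjee \cite{Cha07} used resampling identities to bound the derivative of a Laplace transform. Exponential changes of measure were applied to geometric MDPs in \cite{BESY08}. The identification of local statistics from a small relative entropy is familiar from hydrodynamic limits \cite{GPV88}.

Section~\ref{sec:setting} states the assumptions and three general lemmas. Section~\ref{sec:general} treats stabilizing functionals and Section~\ref{sec:mst} the MST. Section~\ref{sec:examples} gives further applications. The lemmas of Section~\ref{sec:setting} are proved in the appendix.

\section{Geometric setting and analytical tools}\label{sec:setting}

\subsection{Notation and assumptions on the functional}
Let $B(z,r)$ be the open ball and $B_R=B(0,R)$. Put
\[
W_n=[0,n^{1/d}]^d,\qquad f_n(x)=f(n^{-1/d}x),\qquad \mu_n(dx)=n^{-1}f_n(x)\,dx.
\]
Let $X_1,X_2,\dots$ be independent with law $\mu_n$, and write $\CX_{n,m}=\{X_1,\dots,X_m\}$ and $\CX_n=\CX_{n,n}$. We denote by $\pi_{n,m}$ the law of the Poisson process with intensity measure $m\mu_n$, and by $\Ent(\cdot|\cdot)$ the relative entropy. We set
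\[
b_n=\sqrt n\,h_n,\qquad t_n=h_n/\sqrt n,\qquad\text{so that}\quad t_nb_n=nt_n^2=h_n^2 .
\]
Events are \emph{negligible} if $h_n^{-2}$ times the logarithm of their probability tends to $-\infty$. The projection onto the first $j$ vectors of a fixed orthonormal basis of $H$ is $\Pi_j$. Positive constants $K$ and $c$ may vary between occurrences and do not depend on $n$.

For an integer $k\ge0$, $x\in W_n$ and a finite set $\chi\subset W_n$, define the \emph{void radius}
\begin{equation}\label{rho}
\rho_k(x,\chi)=\sup\big\{|z-x|:\ z\in W_n,\ \#\big(\chi\cap B(z,|z-x|)\big)\le k\big\}.
\end{equation}
For $k=0$ this is the radius of the Voronoi cell of $x$ in $W_n$. It is at most $\diam W_n$, it decreases as $\chi$ grows, and $\rho_k(x,\chi\setminus\{y\})\le\rho_{k+1}(x,\chi)$.

Let $F$ be a measurable, translation invariant map from the finite subsets of $\rr^d$ to $H$. For a locally finite set $\omega$, put
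\[
\osc_R(\omega)=\sup\big\{|D_0F(\chi)-D_0F(\omega\cap B_R)|:\ \chi\text{ finite},\ \chi\cap B_R=\omega\cap B_R\big\}.
\]
This is a universally measurable function of $\omega\cap B_R$.

\begin{ass}\label{ass}
The following conditions hold.
\begin{itemize}
\item[(H1)] For every homogeneous Poisson process $\omega$ of positive intensity, $\osc_R(\omega)\to0$ in probability as $R\to\infty$.
\item[(H2)] There are $k\ge0$, $K_0<\infty$ and $0<p<d$ such that
\begin{equation}\label{growth}
|D_xF(\chi)|\le K_0\big(1+\rho_k(x,\chi)\big)^p
\end{equation}
for all $n$, all $x\in W_n$ and all finite $\chi\subset W_n$.
\end{itemize}
\end{ass}

Strong stabilization in the sense of \cite{PY01}, at every intensity, implies (H1). Bounded add-one costs satisfy (H2).

We now define the limiting covariance. Let $y$ have density $f$, and let $s$ be independent of $y$ and uniform on $[0,1]$. Given $(y,s)$, let $\CP$ be a Poisson process on $\rr^d$ of intensity $f(y)$. Form $\CP^s$ by keeping each point of $\CP$ with probability $s$ and adding an independent Poisson process of intensity $(1-s)f(y)$. The pair $(\CP,\CP^s)$ is exchangeable. By (H1), $D_0F(\CP\cap B_R)$ is Cauchy in probability as $R\to\infty$. Call its limit $\Delta$, and define $\Delta^s$ from $\CP^s$ in the same way. Lemma~\ref{lem:local} will show that $\EE|\Delta|^2<\infty$. Put $\bar\Delta=\EE\Delta$ and
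\begin{equation}\label{C}
\qv{Cu,v}=\Cov\big(\qv{\Delta,u},\qv{\Delta^s,v}\big),\qquad u,v\in H.
\end{equation}

\begin{rem}\label{rem:kernel}
Given $y$, let $\sum_{j\ge0}\xi_j$ be the Wiener--It\^o chaos expansion of $\qv{\Delta,u}$. Mehler's formula \cite[Section~3]{LPS16} states that $\EE[\qv{\Delta^s,u}\mid\CP,y,s]=\sum_js^j\xi_j$. Hence
\[
\qv{Cu,u}=\Var\xi_0+\sum_{j\ge1}\frac{\EE\xi_j^2}{j+1}.
\]
Thus $C$ is nonnegative and of trace class, and $\qv{Cu,u}=0$ only if $\qv{\Delta,u}$ is almost surely constant.
\end{rem}

\subsection{Preliminaries}
The first lemma controls voids. For $u\ge1$, put
\[
Z_u(\chi)=\Leb\{x\in W_n:\rho_{k+1}(x,\chi)>u\}+\#\{x\in\chi:\rho_{k+1}(x,\chi)>u\}.
\]

\begin{lem}\label{lem:void}
{\rm(a)} For $x\in W_n$, $j\ge0$ and $u>0$,
\[
\PP\big(\rho_k(x,\CX_{n,j})>u\big)\le Ke^{-cju^d/n}.
\]
{\rm(b)} For $n/2\le m\le2n$, $u\ge1$ and every law $\nu$ on the finite subsets of $W_n$,
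\[
\log\int e^{cZ_u}\,d\pi_{n,m}\le Kne^{-cu^d},\qquad
\int Z_u\,d\nu\le K\big(\Ent(\nu|\pi_{n,m})+ne^{-cu^d}\big).
\]
\end{lem}

The second lemma is the block estimate.

\begin{lem}\label{lem:block}
Let $m/n\to1$, and let $\chi_n$ have a law $\nu_n$ with $\Ent(\nu_n|\pi_{n,m})=o(n)$. Let $x,x'$ have law $\mu_n$, with $x,x',\chi_n$ independent. For every $R$, the pairs
\[
\big(n^{-1/d}x,\ (\chi_n-x)\cap B_R\big),\qquad \big(n^{-1/d}x',\ (\chi_n-x')\cap B_R\big)
\]
converge jointly, in total variation, to two independent copies of $(y,\CP\cap B_R)$.
\end{lem}

The third is a version of \cite[Corollary~2.8]{QY26} without a time variable.

\begin{lem}[Galerkin approximation]\label{lem:lift}
Let $\eta_n$ be any $H$-valued random variables, and let $C$ be bounded, nonnegative and self-adjoint. Suppose that
\begin{itemize}
\item[(i)] $h_n^{-2}\log\EE\exp(h_n^2\qv{\eta_n,u})\to\frac12\qv{Cu,u}$ for every $u\in H$;
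\item[(ii)] $\lim_{j\to\infty}\limsup_nh_n^{-2}\log\PP(|(I-\Pi_j)\eta_n|>r)=-\infty$ for every $r>0$.
\end{itemize}
Then $\eta_n$ satisfies an LDP in $H$ with speed $h_n^2$ and good rate function $L_C$.
\end{lem}

The three proofs are in Appendix~\ref{app}.

\section{Stabilizing functionals with values in a Hilbert space}\label{sec:general}

\subsection{Main result, resampling formula, and auxiliary lemmas}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass} and \eqref{scale}, the variables $\eta_n$ in \eqref{eta} satisfy an LDP in $H$ with speed $h_n^2$ and good rate function $L_C$, where $C$ is given by \eqref{C}. Moreover, $n^{-1}\Var\qv{F(\CX_n),u}\to\qv{Cu,u}$ for every $u\in H$.

If $\CX_n$ is replaced by the Poisson process of intensity $f_n$ on $W_n$, the LDP holds with $C+\bar\Delta\otimes\bar\Delta$ in place of $C$.
\end{thm}

The proof is completed in Section~\ref{sec:proof-main}. Until then, $n\ge4$ and $n/2\le m\le2n$.

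Write $Y=\CX_{n,m-1}$ and $x=X_m$. Let $x'$ be a further independent point with law $\mu_n$, and let $s$ be independent and uniform on $[0,1]$. Form $Y^s$ by keeping each point of $Y$ with probability $s$ and otherwise replacing it by a fresh point with law $\mu_n$. Put
\[
\rho_*=\rho_k(x,Y)\vee\rho_k(x',Y),\qquad \rho^*=\rho_k(x,Y^s)\vee\rho_k(x',Y^s).
\]
Let $G$ be a measurable real function of finite subsets of $W_n$ that is bounded on the sets with $m$ points. Define
\[
U=D_xG(Y)-D_{x'}G(Y),\qquad V=D_xG(Y^s)-D_{x'}G(Y^s),
\]
\[
\Lambda(t)=\log\EE\exp\big\{t\big(G(\CX_{n,m})-\EE G(\CX_{n,m})\big)\big\}.
\]
Both $\Lambda$ and $\Lambda'$ are nonnegative for $t\ge0$. Let $\PP_t$ be the probability measure with density proportional to $e^{tG(\CX_{n,m})}$ with respect to $\PP$. Under $\PP_t$ the points $X_1,\dots,X_m$ are exchangeable, and the auxiliary variables keep their law and remain independent of these points.

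\begin{lem}\label{lem:resample}
Let $t>0$ and $\e_t=(t\Lambda'(t)+\log n)/n$. The law $\nu_t$ of $\CX_{n,m}$ under $\PP_t$ satisfies $\Ent(\nu_t|\pi_{n,m})\le Kn\e_t$. For all $u>0$,
\begin{align}
\Lambda'(t)&=m\,\EE_t\big[(1-e^{-tU})_+V\big],\label{identity}\\
\PP_t(\rho_*>u)&\le K\big(e^{-cu^d}+\e_t\big),\label{tail1}\\
\PP_t(\rho^*>u\mid Y,x,x')&\le Ku^{-d}.\label{tail2}
\end{align}
The constants do not depend on $G$, $t$ or $m$.
\end{lem}

\begin{proof}
For another bounded function $\widetilde G$, Chatterjee's formula \cite{Cha08} reads
\begin{equation}\label{cov}
\Cov\big(\widetilde G(\CX_{n,m}),G(\CX_{n,m})\big)=\frac m2\,\EE\big[\big(\widetilde G(Y\cup\{x\})-\widetilde G(Y\cup\{x'\})\big)V\big].
\end{equation}
To check it, expand both functions into their Hoeffding components $\widetilde G_S$ and $G_S$, $S\subset\{1,\dots,m\}$. Given $s$, the expectation on the right is $2\sum_{S\ni m}s^{|S|-1}\EE[\widetilde G_SG_S]$. Integration in $s$ produces the factor $1/|S|$. By symmetry, the right side of \eqref{cov} is therefore $\sum_{S\ne\emptyset}\EE[\widetilde G_SG_S]$, which is the covariance.

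Exchanging $x$ and $x'$ changes the sign of both factors in \eqref{cov}. We may thus replace the first factor by twice its positive part. The choice $\widetilde G=e^{tG}$ gives \eqref{identity}.

The law of $\CX_{n,m}$ is $\pi_{n,m}$ conditioned on having $m$ points, an event of probability at least $c/\sqrt n$. Hence
\[
\Ent(\nu_t|\pi_{n,m})\le t\Lambda'(t)-\Lambda(t)+K\log n\le Kn\e_t .
\]
We have $\rho_k(\cdot,Y)\le\rho_{k+1}(\cdot,\CX_{n,m})$. Exchangeability and the bound $K/n$ on the density of $x'$ give $\PP_t(\rho_*>u)\le Kn^{-1}\int Z_u\,d\nu_t$ for $u\ge1$. Lemma~\ref{lem:void}(b) now yields \eqref{tail1}, which is trivial for $u<1$.

The number of fresh points in $Y^s$ is uniform on $\{0,\dots,m-1\}$, and these points are independent of $(Y,x,x')$. Discarding the other points can only increase $\rho^*$. By Lemma~\ref{lem:void}(a), the left side of \eqref{tail2} is at most
\[
\frac Km\sum_{j=0}^{m-1}e^{-cju^d/n}\le K\big(n^{-1}+u^{-d}\big).
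\]
It vanishes for $u\ge\diam W_n$, so \eqref{tail2} follows.
\end{proof}

Call $G$ \emph{admissible} if it satisfies \eqref{growth} on $W_n$ with the constants of (H2). A \emph{moderate sequence} consists of $m=m(n)$, $t=t(n)>0$ and admissible functions $G=G_n$ such that $m/n\to1$ and $t\to0$. Put
\[
U_t=t^{-1}(1-e^{-tU})_+,\qquad\text{so that}\quad 0\le U_t\le U_+\wedge t^{-1}\quad\text{and}\quad \Lambda'(t)=mt\,\EE_t[U_tV].
\]

\begin{lem}\label{lem:apriori}
Fix $q\in(1,d/p)$. There is $t_0>0$ such that, for admissible $G$ and $0<t\le t_0$,
\begin{equation}\label{apriori}
\EE_t\big[|V|^q\bigm|Y,x,x'\big]\le K,\qquad \EE_tU_t\le K,\qquad \Lambda'(t)\le Knt .
\end{equation}
Along every moderate sequence,
\begin{equation}\label{UI}
\lim_{A\to\infty}\limsup_{n\to\infty}\EE_t(U_t-A)_+=0 .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from $|V|\le2K_0(1+\rho^*)^p$, \eqref{tail2} and $pq<d$. Since $U_t\le2K_0(1+\rho_*)^p$, \eqref{tail1} gives
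\[
\PP_t(U_t>v)\le K\big(e^{-cv^{d/p}}+\e_t\big),\qquad v\ge0.
\]
Also $U_t\le t^{-1}\wedge Kn^{p/d}$. Integrating over $v$ up to this bound, we obtain
\begin{equation}\label{excess}
\EE_t(U_t-A)_+\le K\int_A^\infty e^{-cv^{d/p}}dv+K\,\frac{\Lambda'(t)}n+Kn^{p/d-1}\log n .
\end{equation}
Take $A=0$ and use the conditional bound on $V$. This gives
\[
\Lambda'(t)\le Knt\,\EE_tU_t\le Knt+Kt\Lambda'(t).
\]
For small $t$ the last term is absorbed by the left side, and $\Lambda'(t)\le Knt$ follows. Inserting this into \eqref{excess} proves the remaining assertions.
\end{proof}

Let $(\Delta',\Delta'^s)$ be a copy of $(\Delta,\Delta^s)$ that uses the same $s$ and is conditionally independent of it given $s$.

\begin{lem}\label{lem:local}
Along every moderate sequence, under $\PP_t$,
\[
\big(D_xF(Y),\,D_xF(Y^s),\,D_{x'}F(Y),\,D_{x'}F(Y^s)\big)\longrightarrow(\Delta,\Delta^s,\Delta',\Delta'^s)
\]
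in law on $H^4$. Moreover, $|\Delta|$ has finite moments of all orders, and $\EE D_xF(Y)\to\bar\Delta$ whenever $m/n\to1$.
\end{lem}

\begin{proof}
\emph{Step 1: the point $x$ is asymptotically independent of $Y$.} Under $\PP_t$, the law of $(Y,x',x)$ has density $e^{-tU}$ with respect to the law of $(Y,x,x')$. Their total variation distance is therefore $t\,\EE_tU_t\le Kt$. In particular, the laws of $(Y,x)$ and $(Y,x')$ are within $Kt$ of each other. We may thus replace $x$ by a new point $x''$ with law $\mu_n$, independent of everything else.

\emph{Step 2: the local configurations of $Y$.} Fix $R$. By Lemmas~\ref{lem:resample} and~\ref{lem:apriori},
\[
\Ent(\nu_t|\pi_{n,m})\le K(nt^2+\log n)=o(n).
\]
Hence Lemma~\ref{lem:block} applies to $\CX_{n,m}$, $x''$ and $x'$. The point $X_m$ lies in $O=B(x'',R)\cup B(x',R)$ with probability $O(1/n)$, so the conclusion also holds for $Y$.

\emph{Step 3: resampling.} Condition on $(Y,x'',x',s)$ and let $j=\#(Y\cap O)$, which is tight by Step~2. With probability $1-o(1)$ the two balls are disjoint and contained in $W_n$. The points in $O$ are kept independently with probability $s$, and the probability that a replacement of one of them falls in $O$ is $O(j/n)$.

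Each of the other $m-1-j$ points independently sends a fresh point into $O$ according to the measure $(1-s)\mu_n|_O$, whose mass is $O(1/n)$. By Poisson approximation, these fresh points form, up to $o(1)$ in total variation, a Poisson process of intensity $(1-s)f_n$ on $O$. By \eqref{shift} below, $f_n$ can be replaced on each ball by its value at the center. Thus the four local configurations of $Y$ and $Y^s$ around $x''$ and $x'$ converge jointly in total variation. The limit is the restriction to $B_R$ of two copies of $(\CP,\CP^s)$ that are independent given $s$.

\emph{Step 4: removal of the cutoff.} Each of the four add-one costs differs from the add-one cost of its local configuration by at most $\osc_R$ of that configuration. Let $n\to\infty$, then let $R\to\infty$, and use (H1). This proves the convergence in law.

Finally, take $G=0$. By (H2) and Lemma~\ref{lem:void}(a), all moments of $|D_xF(Y)|$ are bounded in $n$. The last two assertions follow.
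\end{proof}

\subsection{The Laplace transform of the projections}

\begin{prop}\label{prop:laplace}
Let $u\in H$, $G=\qv{F,u}$, $m/n\to1$ and $0<\delta_n\to0$. Then
\[
\sup_{0<t\le\delta_n}\Big|\frac{\Lambda'(t)}{nt}-\qv{Cu,u}\Big|\to0 .
\]
In particular, $h_n^{-2}\Lambda(t_n)\to\frac12\qv{Cu,u}$ and $n^{-1}\Var G(\CX_{n,m})\to\qv{Cu,u}$.
\end{prop}

\begin{proof}
By scaling we may assume $|u|\le1$, so that $G$ is admissible. It suffices to show that $\EE_t[U_tV]\to\qv{Cu,u}$ along every sequence $t\to0$. By Lemma~\ref{lem:local}, $(U_t,V)$ converges in law to $((U_\infty)_+,V_\infty)$, where
\[
U_\infty=\qv{\Delta-\Delta',u},\qquad V_\infty=\qv{\Delta^s-\Delta'^s,u}.
\]
Let $V^{[A']}$ be $V$ truncated at $\pm A'$. By \eqref{apriori},
\[
\EE_t\big|U_tV-(U_t\wedge A)V^{[A']}\big|\le K\,\EE_t(U_t-A)_++KA\,(A')^{1-q}.
\]
Let $n$, $A'$ and $A$ tend to infinity in this order, and use \eqref{UI}. We find
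\[
\EE_t[U_tV]\to\EE[(U_\infty)_+V_\infty]=\tfrac12\EE[U_\infty V_\infty]=\qv{Cu,u}.
\]
The first equality comes from exchanging the two copies. The two consequences follow by integrating in $t$ and by letting $t\downarrow0$, respectively.
\end{proof}

\subsection{The Galerkin tail}

\begin{prop}\label{prop:tail}
Let $m/n\to1$. For all $r,\theta>0$ and all $j$,
\[
\limsup_{n\to\infty}h_n^{-2}\log\PP\Big(\big|(I-\Pi_j)\big(F(\CX_{n,m})-\EE F(\CX_{n,m})\big)\big|>rb_n\Big)
\le-\theta r+K\theta^2\,\EE|(I-\Pi_j)\Delta|,
\]
where $K$ does not depend on $j$, $r$, $\theta$ or the sequence $m$.
\end{prop}

\begin{proof}
The function $G(\chi)=|(I-\Pi_j)(F(\chi)-\EE F(\CX_{n,m}))|$ is admissible, and
\[
U_t\le\big|(I-\Pi_j)\big(D_xF(Y)-D_{x'}F(Y)\big)\big| .
\]
By \eqref{apriori}, \eqref{UI} and Lemma~\ref{lem:local}, along every sequence $t\to0$,
\[
\limsup_n\frac{\Lambda'(t)}{nt}\le K\limsup_n\EE_tU_t\le K\,\EE|(I-\Pi_j)\Delta| .
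\]
Hence $\limsup_nh_n^{-2}\Lambda(\theta t_n)\le K\theta^2\EE|(I-\Pi_j)\Delta|$. The Efron--Stein inequality, summed over the coordinates of $H$, gives
\[
\big(\EE G(\CX_{n,m})\big)^2\le\frac m2\,\EE|D_xF(Y)-D_{x'}F(Y)|^2\le Kn=o(b_n^2).
\]
The exponential Chebyshev inequality with parameter $\theta t_n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
Proposition~\ref{prop:laplace} gives the variance limit and condition (i) of Lemma~\ref{lem:lift}. Letting $j\to\infty$ and then $\theta\to\infty$ in Proposition~\ref{prop:tail} gives condition (ii). This proves the assertions for $\CX_n$.

The Poisson process is $\CX_{n,\tau}$, where $\tau$ is an independent Poisson variable with mean $n$. Put $g_m=\EE F(\CX_{n,m})$. By (H2) and Lemma~\ref{lem:void}(a), $|g_{m+1}-g_m|$ is at most $K$ for $m\ge n/2$ and at most $Kn$ for all $m$. Hence $\EE F(\CX_{n,\tau})=g_n+O(\sqrt n)$, and we may center at $g_n$.

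Choose $\delta_n\to0$ with $\delta_n/t_n\to\infty$. The complement of $\Omega_n=\{|\tau-n|\le\delta_nn\}$ is negligible, so we may condition on $\Omega_n$. For $\theta\in\rr$, the Poisson law with mean $ne^{\theta t_n}$ gives this window probability $1-o(1)$. Therefore
\[
h_n^{-2}\log\EE\big[e^{\theta t_n(\tau-n)}\bigm|\Omega_n\big]\to\theta^2/2 .
\]
Propositions~\ref{prop:laplace} and~\ref{prop:tail} hold along every sequence with $m/n\to1$, hence uniformly over the window. Conditioning on $\tau$, we see that Lemma~\ref{lem:lift} applies in $H\oplus\rr$ to
\[
b_n^{-1}\big(F(\CX_{n,\tau})-g_\tau,\ \tau-n\big),
\]
with covariance $C\oplus1$. By Lemma~\ref{lem:local}, $|g_\tau-g_n-(\tau-n)\bar\Delta|\le o(1)|\tau-n|$ uniformly on $\Omega_n$. This error exceeds $rb_n$ only on a negligible event, for every $r>0$. Now apply the contraction principle to $T(v,z)=v+z\bar\Delta$. The image of $L_{C\oplus1}$ under $T$ is $L_{T(C\oplus1)T^*}$ by \cite[Corollary~2.6]{QY26}, and $T(C\oplus1)T^*=C+\bar\Delta\otimes\bar\Delta$. \qed

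\section{Euclidean minimal spanning trees}\label{sec:mst}

\subsection{Decomposition by edge length and main result}
An \emph{$r$-component} of $\chi$ is a component of the graph that joins points at distance at most $r$. Let $N_r(\chi)$ be the number of edges of an MST of $\chi$ that are longer than $r$. By Kruskal's algorithm, the tree edges of length at most $r$ span the $r$-components. So a nonempty $\chi$ has $N_r(\chi)+1$ such components. As in Avram and Bertsimas \cite{AB92}, we write
\[
M_a(\chi)=\int_0^\infty ar^{a-1}N_r(\chi)\,dr,\qquad
M_a^{v}(\chi):=\sum_{e}(|e|\wedge v)^a=\int_0^var^{a-1}N_r(\chi)\,dr .
\]

\begin{thm}\label{thm:mst}
Let $d\ge2$ and $a>0$, and let $h_n$ satisfy \eqref{scale}. Then $n^{-1}\Var M_a(\CX_n)\to\sigma_a^2\in(0,\infty)$, where $\sigma_a^2$ is given by \eqref{C} with $F=M_a$. The variables
\[
\frac{M_a(\CX_n)-\EE M_a(\CX_n)}{\sqrt n\,h_n}
\]
satisfy the LDP with speed $h_n^2$ and rate function $z^2/(2\sigma_a^2)$ if and only if
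\[
a\le d\qquad\text{or}\qquad a>d\ \text{ and }\ h_n=o\big(n^{d/(4a-2d)}\big).
\]
\end{thm}

Define $\bar\rho_k(\omega)$ by \eqref{rho}, with $x=0$ and with $\rr^d$ in place of $W_n$. For a homogeneous Poisson process, the proof of Lemma~\ref{lem:void}(a) gives $\PP(\bar\rho_k>u)\le Ke^{-cu^d}$. If $R>2\bar\rho_k(\omega)$ and $\chi\cap B_R=\omega\cap B_R$, then $\bar\rho_k(\chi)=\bar\rho_k(\omega)$. Indeed, a ball with the origin on its boundary contains such balls of every smaller radius.

\begin{lem}\label{lem:mst}
{\rm(a)} We have $|D_xN_r(\chi)|\le3^d\,\indi\{r<4\rho_0(x,\chi)\}$. The same holds with $\rr^d$ in place of $W_n$.

{\rm(b)} Condition {\rm(H1)} holds for $N_r$ with $r$ fixed, for $M_a$, for $M_a^v$, and for the map $\chi\mapsto N_\cdot(\chi)\in L^2(0,\infty)$.

{\rm(c)} For $F=M_a$, the limit $\Delta$ is square integrable and not constant. It is the $L^2$ limit, as $v\to\infty$, of the corresponding variables for $M_a^v$.
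\end{lem}

\begin{proof}
(a) We may assume $\chi\ne\emptyset$ and $x\notin\chi$. Then
\begin{equation}\label{DN}
D_xN_r(\chi)=1-\#\{r\text{-components of }\chi\text{ that meet }\overline B(x,r)\}.
\end{equation}
The closed ball contains at most $3^d$ points with mutual distances greater than $r$. This gives the bound $3^d$.

The open ball whose diameter is an MST edge contains no vertex, since such a vertex would yield a shorter tree. Hence the edges at $x$ in an MST of $\chi\cup\{x\}$ have length at most $2\rho_0(x,\chi)$. If $r\ge4\rho_0(x,\chi)$, the tree neighbors of $x$ are within distance $r$ of $x$ and of one another. Deleting $x$ then leaves the number of $r$-components unchanged.

(b) Let $\omega$ be a homogeneous Poisson process and fix $r$. Almost surely $\omega$ has at most one infinite $r$-component \cite[Theorem~3.6]{MR96}. So there is a finite $R(r)>r$ with two properties. The finite $r$-components that meet $\overline B_r$ lie in $B_{R(r)-r}$, and all other points of $\omega\cap\overline B_r$ are $r$-connected to one another inside $B_{R(r)}$. By \eqref{DN}, $D_0N_r(\chi)$ has the same value for all nonempty $\chi$ that agree with $\omega$ on $B_{R(r)}$. This proves (H1) for $N_r$.

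By Fubini's theorem, almost surely $R(r)<\infty$ for almost every $r$. For $F=M_a$ or $F=M_a^v$, and $R>2\bar\rho_0(\omega)$, part (a) gives
\[
\osc_R(\omega)\le2\cdot3^d\int_0^{4\bar\rho_0(\omega)}ar^{a-1}\indi\{R(r)>R\}\,dr .
\]
This tends to $0$ by dominated convergence. The squared $L^2$ norm is estimated in the same way.

(c) By (a), $|\Delta|\le3^d(4\bar\rho_0)^a$. The same bound holds for $M_a^v$, and the two limits coincide when $4\bar\rho_0\le v$. It remains to show that $\Delta$ is not constant.

Let $\ell\ge3$. With positive probability, $B_\ell$ is empty and every point of its boundary sphere is within distance $1$ of the process. On this event \eqref{DN} equals $1$ for $r<\ell$. For $r\ge\ell$, the points within distance $1$ of the sphere lie in one $r$-component, because $d\ge2$. Every point of the process in $\overline B_r$ is within distance $r-\ell+1$ of one of them, so \eqref{DN} is nonnegative. Thus $\PP(\Delta\ge\ell^a)>0$ for every $\ell\ge3$.
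\end{proof}

\subsection{Exponential negligibility of long edges}
Write $\widehat G=G(\CX_n)-\EE G(\CX_n)$.

\begin{prop}\label{prop:long}
Let $a=d$, or let $a>d$ and $h_n=o(n^{d/(4a-2d)})$. For every $r>0$,
\[
\lim_{i\to\infty}\limsup_{n\to\infty}h_n^{-2}\log\PP\Big(\big|\widehat{M_a}-\widehat{M_a^{2^i}}\big|>rb_n\Big)=-\infty .
\]
\end{prop}

\begin{proof}
For an integer $J=J_n\to\infty$ chosen below, write
\begin{equation}\label{dyadic}
M_a-M_a^{2^i}=\sum_{j=i}^{J-1}2^{j(a-d)}G_j+R_J,\qquad
G_j=2^{-j(a-d)}\big(M_a^{2^{j+1}}-M_a^{2^j}\big),
\end{equation}
where $R_J=M_a-M_a^{2^J}\ge0$.

\emph{Step 1: one dyadic scale.} By Lemma~\ref{lem:mst}(a), $|D_xG_j|\le K2^{jd}\indi\{\rho_0>2^{j-2}\}$. Apply Lemma~\ref{lem:resample} with $G=\pm G_j$, $k=0$ and $m=n$. By \eqref{tail2}, $\EE_t[|V|\mid Y,x,x']\le K$ uniformly in $j$. By \eqref{identity} and \eqref{tail1},
\[
\Lambda'(t)\le Kn\,(1\wedge t2^{jd})\big(e^{-c2^{jd}}+\e_t\big)\le Knt\,e^{-c2^{jd}}+Kt\Lambda'(t)+K\log n .
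\]
Absorb the middle term and integrate. For some $t_0>0$ that does not depend on $j$,
\begin{equation}\label{onescale}
\log\EE e^{t\widehat G_j}\le Knt^2e^{-c2^{jd}}+K|t|\log n,\qquad |t|\le t_0 .
\end{equation}

\emph{Step 2: the remainder for $a=d$.} Choose $J$ with $2^J\le1/t_n<2^{J+1}$. We use a packing argument that goes back to Gilbert and Pollak \cite{GP68}; see also \cite{BCD24}.

Let $e=z_1z_2$ and $e'=z_3z_4$ be distinct tree edges. Label the endpoints so that deleting $e$ separates $z_2$ from $e'$, and deleting $e'$ separates $z_4$ from $e$. Minimality gives $|z_2-z_3|\ge|e|$, $|z_2-z_4|\ge|e|$ and $|z_1-z_4|\ge|e'|$. The midpoints $w,w'$ therefore satisfy
\[
4|w-w'|^2=\sum_{l\in\{1,2\}}\sum_{l'\in\{3,4\}}|z_l-z_{l'}|^2-|e|^2-|e'|^2\ge|e|^2 ,
\]
and, by symmetry, $4|w-w'|^2\ge|e'|^2$. So the balls $B(w,|e|/4)$ are disjoint. Each meets $W_n$ in volume at least $c|e|^d$. The points of this intersection are at distance at least $|e|/4$ from all vertices, so their void radius is at least $|e|/8$. Hence
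\[
R_J\le\sum_{|e|>2^J}|e|^d\le KZ_{2^{J-3}} .
\]
The law of $\CX_n$ has density at most $K\sqrt n$ with respect to $\pi_{n,n}$. By Lemma~\ref{lem:void}(b),
\[
\log\EE e^{cR_J(\CX_n)}\le K\log n+Kn\exp(-ct_n^{-d})=o(b_n).
\]
Since $b_n/h_n^2\to\infty$, we conclude that $\EE R_J=o(b_n)$ and that $\{R_J>rb_n\}$ is negligible for every $r>0$.

\emph{Step 3: the remainder for $a>d$.} Put $\gamma_n=(h_n^2+\log n)^{(a-d)/d}$. The hypothesis on $h_n$ gives $t_n\gamma_n\to0$ and $\gamma_n=O(n^{(a-d)/(2a-d)})$. The last exponent is less than $1/2$. We can therefore let $2^{Jd}/(h_n^2+\log n)$ tend to infinity so slowly that
\begin{equation}\label{J}
t_n2^{J(a-d)}\to0,\qquad J\,2^{J(a-d)}\log n=o(b_n).
\end{equation}
An edge longer than $2^J$ forces $\rho_0(X_l,\CX_n\setminus\{X_l\})>2^{J-1}$ for some $l$. By Lemma~\ref{lem:void}(a), $\PP(R_J\ne0)\le Kne^{-c2^{Jd}}$, so this event is negligible. As $R_J\le Kn^{1+a/d}$, we also have $\EE R_J\to0$.

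\emph{Step 4: summation over scales.} Put
\[
w_j=c\big(j^{-2}+\indi_{\{a>d\}}2^{(j-J)(a-d)}\big),\qquad i\le j<J,
\]
with $c$ so small that $\sum_jw_j\le1$. Fix $\theta\in\rr$. The numbers $\theta t_n2^{j(a-d)}/w_j$ tend to $0$ uniformly in $j$. For $a=d$ this follows from $t_nJ^2\to0$, and for $a>d$ from \eqref{J}. H\"older's inequality with exponents $1/w_j$ and \eqref{onescale} give
\begin{align*}
&h_n^{-2}\log\EE\exp\Big(\theta t_n\sum_{j=i}^{J-1}2^{j(a-d)}\widehat G_j\Big)\\
&\qquad\le K\theta^2\sum_{j\ge i}j^24^{j(a-d)}e^{-c2^{jd}}+K|\theta|\,\frac{J2^{J(a-d)}\log n}{b_n}.
\end{align*}
In both cases the last term vanishes as $n\to\infty$, and the series vanishes as $i\to\infty$. Apply the exponential Chebyshev inequality, and let $n$, $i$ and $|\theta|$ tend to infinity in this order. Together with \eqref{dyadic} and Steps~2 and~3, this proves the proposition.
\end{proof}

\subsection{A single long edge}
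Beyond the stated scale, one isolated point is cheaper than a Gaussian fluctuation. Hirsch and Willhalm \cite{HW24} studied this mechanism for spatial networks at the large deviation scale.

\begin{prop}\label{prop:lower}
Let $a>d$. There is $K$ such that, for every $r\ge1$ and all large $n$,
\[
\PP\big(\widehat{M_a}\ge rb_n\big)\ge\exp\big(-K(rb_n)^{d/a}\big).
\]
\end{prop}

\begin{proof}
Put $\ell=2(4rb_n)^{1/a}$ and $v=\log n$. Then $\log n=o(\ell^d)$ and $v^a\ell^d=o(b_n)$. Let $E$ be the event that $X_1\in[0,1]^d$ and $X_2,\dots,X_n\notin[0,\ell]^d$. Its probability is at least $e^{-K\ell^d}$.

Starting from $\CX_n$, redraw $X_1$ from $\mu_n$ conditioned on $[0,1]^d$. Redraw the other points that lie in $[0,\ell]^d$ from $\mu_n$ conditioned on the complement of that cube. The result $\widetilde\CX$ has the law of $\CX_n$ given $E$.

By Lemmas~\ref{lem:void}(a) and~\ref{lem:mst}(a) and the Efron--Stein inequality, $\Var M_a(\CX_n)\le Kn$. So, with probability $1-o(1)$, at most $K\ell^d$ points are moved, the tree of $\CX_n$ has no edge longer than $v$, and $\widehat{M_a}\ge-b_n$. Moving one point changes $M_a^v$ by at most $2\cdot3^dv^a$. The tree of $\widetilde\CX$ has an edge of length at least $\ell/2$. Thus, with probability $1-o(1)$,
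\[
M_a(\widetilde\CX)\ge M_a^v(\widetilde\CX)+(\ell/2)^a-v^a\ge\EE M_a(\CX_n)-b_n-Kv^a\ell^d+4rb_n .
\]
The right side exceeds $\EE M_a(\CX_n)+rb_n$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mst}}
Lemma~\ref{lem:mst}(c) and Remark~\ref{rem:kernel} give $0<\sigma_a^2<\infty$. If $a<d$, then $M_a$ satisfies Assumption~\ref{ass} with $k=0$ and $p=a$ by Lemma~\ref{lem:mst}, and Theorem~\ref{thm:main} applies.

Let $a\ge d$. The functional $M_a^v$ has bounded add-one costs, so Theorem~\ref{thm:main} applies to it. Its limiting variance tends to $\sigma_a^2$ as $v\to\infty$, by Lemma~\ref{lem:mst}(c). The Efron--Stein inequality and Lemmas~\ref{lem:void}(a) and~\ref{lem:mst}(a) give $\Var\big((M_a-M_a^v)(\CX_n)\big)\le Kne^{-cv^d}$. This proves the variance limit.

At the stated scales, Proposition~\ref{prop:long} shows that the truncations are exponentially good approximations. Hence
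\[
h_n^{-2}\log\PP\big(\pm\widehat{M_a}\ge rb_n\big)\to-\frac{r^2}{2\sigma_a^2}\qquad\text{for every }r>0,
\]
which is the asserted LDP.

Conversely, let $a>d$, and suppose that $h_n\ge\delta n^{d/(4a-2d)}$ along a subsequence, for some $\delta>0$. Then $b_n^{d/a}\le K_\delta h_n^2$ along it. Proposition~\ref{prop:lower} gives
\[
\limsup_nh_n^{-2}\log\PP\big(\widehat{M_a}\ge rb_n\big)\ge-K_\delta r^{d/a}.
\]
For large $r$ this exceeds $-r^2/(2\sigma_a^2)$, so the upper bound of the LDP fails. \qed

\section{Further geometric realizations}\label{sec:examples}

In the following examples Theorem~\ref{thm:main} gives the MDP at all scales, for both kinds of input.

\begin{exm}[The edge-length distribution]
Let $H=L^2(0,\infty)$ and $F(\chi)=N_\cdot(\chi)$, the tail count of the MST edge lengths. Lemma~\ref{lem:mst} gives (H1), and it gives (H2) with $p=1/2$. The covariance is compact. The range in \eqref{rate} is therefore not closed unless it is finite dimensional.
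\end{exm}

\begin{exm}[Components of random geometric graphs]
For fixed $r>0$, the functional $N_r$ has bounded add-one costs and satisfies (H1). Hence the number of components of the random geometric graph satisfies the MDP for every connection radius. This includes the critical radius, in every dimension $d\ge2$.
\end{exm}

\begin{exm}[Nearest neighbor distances]
Let $k\ge1$ and $0<a<d$. Let $r_k(z,\chi)$ be the distance from $z$ to its $k$-th nearest neighbor in $\chi$. Put $F(\chi)=\sum_{z\in\chi}r_k(z,\chi)^a$ if $\#\chi>k$, and $F(\chi)=0$ otherwise. We check (H2) with $p=a$, writing $\rho=\rho_k(x,\chi)$.

If $\#\chi\le k$, then $\diam W_n\le2\rho$ and the bound is clear. Otherwise, the new term satisfies $r_k(x,\chi)\le2\rho$. The term of $z\in\chi$ changes only if $x\in B(z,\ell)$, where $\ell=r_k(z,\chi)$, and this ball contains at most $k$ points of $\chi$. If $|x-z|\ge\ell/4$, the center $z$ in \eqref{rho} shows that $\ell\le4\rho$. If not, the same follows from a center at distance $\ell/4$ from $x$ in the direction of the $k$-th neighbor of $z$.

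A cone at $x$ of angular diameter less than $\pi/3$ contains at most $k$ such points $z$, because all of them lie in the ball $B(z,\ell)$ of the farthest one. This proves (H2). The same bounds in $\rr^d$ give $\osc_R=0$ for $R>8\bar\rho_k$, and (H1) follows.
\end{exm}

\appendix
\section{Void, block and Galerkin estimates}\label{app}

\subsection{Proof of Lemma~\ref{lem:void}}
We may assume $u<\diam W_n$. Tile $W_n$ by congruent cubes with diameter in $[u/4,u/2]$. Suppose that $\rho_k(x,\chi)>u$. Moving the center in \eqref{rho} towards $x$, we find $z\in W_n$ with $|z-x|=u$ and $\#(\chi\cap B(z,u))\le k$. The cube that contains $z$ lies in this ball. So some cube within distance $u$ of $x$ contains at most $k$ points.

(a) There are at most $K$ cubes within distance $u$ of $x$, and each has $\mu_n$-measure at least $cu^d/n$. A binomial or Poisson variable $\xi$ satisfies $\PP(\xi\le k)\le2^k\EE2^{-\xi}\le2^ke^{-\EE\xi/2}$. A union bound proves (a).

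(b) For a cube $Q$, let $Q^+$ be the set of points of $W_n$ within distance $u$ of $Q$. Then $Z_u\le\sum_Q\zeta_Q$, where
\[
\zeta_Q=\indi\{\#(\chi\cap Q)\le k+1\}\big(\Leb(Q^+)+\#(\chi\cap Q^+)\big).
\]
Under $\pi_{n,m}$, the Cauchy--Schwarz inequality gives
\[
\EE e^{\theta\zeta_Q}\le1+K\exp(-cu^d+K\theta u^d),\qquad 0<\theta\le1.
\]
Fix $\theta$ so small that the right side is at most $1+Ke^{-cu^d/2}$. There are at most $Kn$ cubes. They can be divided into at most $K$ classes within which the sets $Q^+$ are disjoint, and within a class the variables $\zeta_Q$ are independent. H\"older's inequality over the classes proves the first bound. The second follows from the entropy inequality $\int g\,d\nu\le\Ent(\nu|\pi)+\log\int e^g\,d\pi$. \qed

\subsection{Proof of Lemma~\ref{lem:block}}
Write $\mathcal E_n=\Ent(\nu_n|\pi_{n,m})$. Tile $W_n$ by an even number $J$ of congruent cubes, where $J\to\infty$, $J=o(n)$ and $\mathcal E_n=o(J)$. For distinct cubes $Q,Q'$, let $e(Q,Q')$ be the relative entropy of the restrictions of $\nu_n$ and $\pi_{n,m}$ to $Q\cup Q'$.

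The cubes are independent under $\pi_{n,m}$. By superadditivity of relative entropy with respect to a product measure, the sum of $e(Q,Q')$ over any perfect matching of the cubes is at most $\mathcal E_n$. Averaging over matchings shows that the mean of $e(Q,Q')$ over all pairs is at most $2\mathcal E_n/J\to0$.

The points $x,x'$ fall in a given pair of cubes with probability at most $K/J^2$. With probability $1-o(1)$, the balls $B(x,R)$ and $B(x',R)$ are contained in two distinct cubes. By Pinsker's inequality we may therefore replace $\nu_n$ by $\pi_{n,m}$, at a cost $o(1)$ in total variation.

Given such $x$ and $x'$, the two local configurations are then independent Poisson processes, with intensities $(m/n)f_n(x+\cdot)$ and $(m/n)f_n(x'+\cdot)$. The total variation distance between two Poisson laws is at most the $L^1$ distance between their intensities. Extend $f$ by zero. Continuity of translations in $L^1$ gives
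\begin{equation}\label{shift}
\EE\int_{B_R}|f_n(x+z)-f_n(x)|\,dz\le K\int_{B_R}\big\|f(\cdot+n^{-1/d}z)-f\big\|_{L^1}\,dz\to0 .
\end{equation}
Since $m/n\to1$ and $n^{-1/d}x$ has density $f$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:lift}}
By (i) and Chebyshev's inequality, $\Pi_j\eta_n$ is exponentially tight for each $j$. By (ii), for all $\kappa,r>0$ there is then a compact set whose $r$-neighborhood contains $\eta_n$ with probability at least $1-e^{-\kappa h_n^2}$ for large $n$. For a sequence in a Polish space, this implies exponential tightness \cite[Lemma~3.3]{FK06}.

If an exponentially tight sequence in a Banach space has a finite, G\^ateaux differentiable and lower semicontinuous limiting logarithmic moment generating function, it satisfies the LDP, and the Legendre transform is its good rate function \cite[Corollary~4.5.27]{DZ98}. By (i), this transform is $L_C$. \qed

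\begin{thebibliography}{99}

\bibitem{AS92} D. Aldous and J. M. Steele, Asymptotics for Euclidean minimal spanning trees on random points, \emph{Probab. Theory Related Fields} 92 (1992), 247--258.

\bibitem{Ale96} K. S. Alexander, The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees, \emph{Ann. Appl. Probab.} 6 (1996), 466--494.

\bibitem{AB92} F. Avram and D. Bertsimas, The minimum spanning tree constant in geometrical probability and under the independent model: a unified approach, \emph{Ann. Appl. Probab.} 2 (1992), 113--130.

\bibitem{BCD24} J. Balogh, F. C. Clemen and A. Dumitrescu, On a traveling salesman problem for points in the unit cube, \emph{Algorithmica} 86 (2024).

\bibitem{BESY08} Yu. Baryshnikov, P. Eichelsbacher, T. Schreiber and J. E. Yukich, Moderate deviations for some point measures in geometric probability, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 422--446.

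\bibitem{Cha07} S. Chatterjee, Stein's method for concentration inequalities, \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{Cha08} S. Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{CS17} S. Chatterjee and S. Sen, Minimal spanning trees and Stein's method, \emph{Ann. Appl. Probab.} 27 (2017), 1588--1645.

\bibitem{DZ98} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{ERS15} P. Eichelsbacher, M. Rai\v c and T. Schreiber, Moderate deviations for stabilizing functionals in geometric probability, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 89--128.

\bibitem{ES10} P. Eichelsbacher and T. Schreiber, Process level moderate deviations for stabilizing functionals, \emph{ESAIM Probab. Stat.} 14 (2010), 1--15.

\bibitem{FK06} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

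\bibitem{GP68} E. N. Gilbert and H. O. Pollak, Steiner minimal trees, \emph{SIAM J. Appl. Math.} 16 (1968), 1--29.

\bibitem{GPV88} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{HW24} C. Hirsch and D. Willhalm, Upper large deviations for power-weighted edge lengths in spatial random networks, \emph{Adv. in Appl. Probab.} 56 (2024).

\bibitem{KL96} H. Kesten and S. Lee, The central limit theorem for weighted minimal spanning trees on random points, \emph{Ann. Appl. Probab.} 6 (1996), 495--527.

\bibitem{LPS16} G. Last, G. Peccati and M. Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization, \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{MR96} R. Meester and R. Roy, \emph{Continuum Percolation}, Cambridge University Press, 1996.

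\bibitem{PY01} M. D. Penrose and J. E. Yukich, Central limit theorems for some graphs in computational geometry, \emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.

\bibitem{QY26} H. Qian and G. Yin, Moderate deviations for semilinear stochastic evolution equations in fast Markovian environments, arXiv:2611.19769 (2026).

\bibitem{SY01} T. Sepp\"al\"ainen and J. E. Yukich, Large deviation principles for Euclidean functionals and other nearly additive processes, \emph{Probab. Theory Related Fields} 120 (2001), 309--345.

\bibitem{Ste88} J. M. Steele, Growth rates of Euclidean minimal spanning trees with power weighted edges, \emph{Ann. Probab.} 16 (1988), 1767--1787.

\end{thebibliography}

\end{document}
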